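# Invariants of quivers under the action of classical groups in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mixed representations of quivers in characteristic two, allowing orthogonal and special orthogonal groups at the vertices. We give an explicit spanning set for the covariants with values in the Clifford algebra. Their characteristic polynomials generate the algebra of invariants up to a fixed power of the Frobenius map. The exponential degrees in this description are unavoidable: a quiver with two vertices and the group $SL(n)\times O(2n)$ requires invariants of degree $n2^n$. In contrast, the closed orbits of $O(n)$, $n$ even, on tuples of matrices are separated by explicit invariants of degree at most $4n^3$, built from the Arf invariant.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic two.

A mixed representation of a quiver consists of linear maps and bilinear forms on spaces attached to the vertices. A product of classical groups acts on such representations. Lopatin [18] described generators for the invariants, with one exclusion: in characteristic two the groups $O(n)$ and $SO(n)$ were not allowed. This leaves out even the case of several matrices under orthogonal conjugation.

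The obstacle is that the coordinate ring of the space of quadratic forms has no good filtration in characteristic two. However, the Clifford algebra of the generic quadratic form does have one. We therefore let the invariants take values in a Clifford algebra, and afterwards return to scalars. The results are as follows.

1. For every mixed quiver setting, the Clifford-valued covariants are spanned by explicit Pfaffians (Theorem 1).
2. The coefficients of their characteristic polynomials give an explicit algebra $B$ such that a polynomial $f$ is invariant if and only if $f^N\in B$. Here $N$ is the dimension of the spinor module (Theorem 2).
3. The polynomial degree bounds known for ordinary quivers in all characteristics fail for orthogonal ones. Even the null cone may require exponential degree, and in our example an element of $B$ has exactly the least possible degree (Theorem 3).
4. For several matrices of even size, the covariants are generated by elements attached to words (Corollary 1). The closed $O(n)$-orbits are separated in polynomial degree (Theorem 4).

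We stress the scope of the second statement. It determines the algebra of invariants by extraction of $N$-th roots. We do not claim that $B$ is the whole algebra of invariants. The exact generating system obtained here is the one for covariants.

The paper is organized as follows. Section 2 gives the definitions and reviews earlier work. Section 3 introduces Clifford Pfaffians and Arf coefficients, and Section 4 states the results. Section 5 treats products of special linear groups, and Section 6 reduces Theorems 1 and 2 to that case. Sections 7, 8 and 9 prove Corollary 1, Theorem 3 and Theorem 4.

## 2. Generalized representations of quivers

### 2.1. Definitions

We use a coordinate-free form of the mixed quiver settings of [18]. Each vertex $v$ of a finite quiver carries a space $V_v$ of dimension $n_v$ and a group $G_v$ of one of the following types.

- $GL(V_v)$ or $SL(V_v)$.
- $Sp(V_v)$, the group of a nondegenerate alternating form $\beta_v$.
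- $O(V_v)$ or its identity component $SO(V_v)$, for a nondegenerate quadratic form $q_v$ with polar form $\beta_v(x,y)=q_v(x+y)+q_v(x)+q_v(y)$. Such a vertex is called *orthogonal*.

Groups are taken with their reduced structure. For an orthogonal vertex, $\beta_v$ is alternating and $O(V_v)\subset SL(V_v)$. If $n_v$ is even, then $\beta_v$ is nondegenerate. If $n_v$ is odd, then $O(V_v)=SO(V_v)$, and the radical of $\beta_v$ is spanned by a unique vector $z_v$ with $q_v(z_v)=1$.

Let $\mathcal W$ be the list of all spaces $V_v$ and $V_v^*$. Each arrow $\alpha$ carries a space $H_\alpha$, which is one of the following:

- $W\otimes W'$ with $W,W'\in\mathcal W$, possibly equal;
- the symmetric tensors in $W\otimes W$;
- the alternating tensors in $W\otimes W$, identified with $\Lambda^2W$.

The group $G=\prod_v G_v$ acts on $H=\bigoplus_\alpha H_\alpha$. Write $X_\alpha\in H_\alpha\otimes K[H]$ for the generic tensor. Two vertices interchanged by the involution of [18] correspond here to the two spaces $V_v,V_v^*$ of a single vertex.

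**Example 1.** Let $O(V)\times SL(2)$ act on $\operatorname{Hom}(K^2,V)$, and let $u_1,u_2$ be a basis of $K^2$. Then $\beta(Xu_1,Xu_2)$ is an invariant of degree two. In characteristic zero there is no invariant of this degree. So even the Hilbert series of $K[H]^G$ depends on the characteristic.

### 2.2. Known results

In characteristic zero, matrix invariants were described by Sibirskii [23] and Procesi [21]. Donkin [11] treated $GL(n)$ in all characteristics using good filtrations, and Zubkov [25] extended the method to other classical groups. Semi-invariants of quivers were found in [6, 10, 22], those of mixed representations in [19], and the general case was treated in [18]. Whenever orthogonal groups occur in this work, the characteristic is different from two.

In characteristic two, Domokos and Frenkel [8, 9] studied invariants of several *vectors*. They constructed indecomposable invariants of arbitrarily large degree by dividing Pfaffians by powers of two. Generators for vector invariants in dimensions at most four appear in [7, 8]. We know of no earlier general description for matrices or quivers.

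Derksen and Makam [3] proved polynomial degree bounds for invariants and semi-invariants of ordinary quivers in every characteristic. Their exponential lower bounds [4, 5] concern cubic forms and tensors of order three, and come from torus actions. Ours involves only tensors of order two and comes from a finite 2-group.

Several ingredients below are borrowed. The reduction to special linear groups follows [11, 25, 18]. Passing from covariants to invariants by a determinant is the device of Haboush [15], with the spinor module in place of a Steinberg module. Divisibility of degrees at fixed points of $p$-groups was studied by Elmer and Kohls [12]. Section 9 uses the usual Witt reduction of forms to an anisotropic part.

## 3. Preliminaries

### 3.1. Clifford algebras

For the facts in this subsection see [17, Chapter IV]. For an orthogonal vertex put $\nu_v=\lfloor n_v/2\rfloor$ and
$$A_v=\begin{cases}\operatorname{Cl}(q_v),& n_v\text{ even},\\ \operatorname{Cl}(q_v)/(z_v-1),& n_v\text{ odd}.\end{cases}$$
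In the odd case $z_v$ is central. In both cases $A_v$ is a matrix algebra of size $2^{\nu_v}$. For the other vertices put $A_v=K$ and $\nu_v=0$. Then
$$A=\bigotimes_v A_v\simeq\operatorname{End}(S),\qquad N=\dim S=2^{\sum_v\nu_v}.$$
The group $G$ acts on $A$ by algebra automorphisms. Our main object is the algebra of covariants
$$\mathcal C=(K[H]\otimes A)^G.$$

Write $\sigma_k$ for the $k$-th coefficient of the characteristic polynomial. For $p\in\mathcal C$, acting on $S$, we have $\sigma_k(p)\in K[H]^G$.

If $v$ is orthogonal and $n_v$ is even, the centre of the even part of $A_v$ is spanned by idempotents $\varepsilon_v$ and $1+\varepsilon_v$. They are fixed by $SO(V_v)$ and interchanged by the other elements of $O(V_v)$.

We also use Amitsur's formula [2]. In characteristic two it is the identity of formal power series
$$\det\Big(1+\sum_a t_aY_a\Big)=\prod_u\det(1+t_uY_u).\tag{1}$$
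Here $u$ runs over the primitive words in the letters $a$, up to rotation, and $t_u,Y_u$ are the corresponding products.

### 3.2. Clifford Pfaffians

Choose integers $m_W\ge0$ and put $U=\bigoplus_{W\in\mathcal W}W\otimes K^{m_W}$. A *slot* of $W$ is a map $\iota:W\to U$ of the form $w\mapsto w\otimes\eta$, with $\eta\in K^{m_W}$.

A tensor $Y=\sum Y_{ij}\,w_i\otimes w'_j$ and two slots give the *elementary bivector*
$$\sum_{i,j}Y_{ij}\,\iota(w_i)\wedge\iota'(w'_j).$$
If $Y$ is alternating, a single slot gives another elementary bivector, namely $\sum_{i<j}Y_{ij}\,\iota(w_i)\wedge\iota(w_j)$.

An *admissible bivector* is a $K$-linear combination of elementary bivectors of the following tensors: the $X_\alpha$, the identities $1_v\in V_v\otimes V_v^*$, and the forms $\beta_v\in\Lambda^2V_v^*$.

An *admissible vector* is an element
$$c=\sum_i\iota(b_i^*)\otimes b_i\in U\otimes A,$$
where $v$ is orthogonal, $(b_i)$ is a basis of $V_v$, and $\iota$ is a slot of $V_v^*$.

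For a bivector $\Omega$ put $\Omega^{(k)}=\sum_{\#I=2k}\operatorname{pf}(\Omega_I)\,u_I\in\Lambda^{2k}U$, where $(u_i)$ is a basis of $U$. These divided powers commute with linear maps, and $(\Omega+\Omega')^{(k)}=\sum_i\Omega^{(i)}\Omega'^{(k-i)}$. Since the characteristic is two, $\Lambda U$ is commutative.

**Definition.** Let $\Omega,c_1,\dots,c_r$ be admissible and let $2k+r=\dim U$. The *Clifford Pfaffian* $\operatorname{Pf}(\Omega;c_1,\dots,c_r)\in K[H]\otimes A$ is the coefficient of a fixed generator of $\Lambda^{\dim U}U$ in the product $\Omega^{(k)}c_1\cdots c_r$. It is *balanced* if $m_{V_v}=m_{V_v^*}$ for every vertex of type $GL$.

Thus it is a bordered Pfaffian whose border entries are multiplied in the given order. For $r=0$ it is the ordinary Pfaffian $\operatorname{pf}(\Omega)$ of a block matrix.

The elements $\Omega$ and $c_j$ are $G$-invariant. Hence a Clifford Pfaffian transforms by the character $\det_U^{\pm1}$, and it belongs to $\mathcal C$ when it is balanced.

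### 3.3. Arf coefficients

Let $n=2\nu$. Let $F\supset K$ be a field and $\wp F=\{h^2+h\mid h\in F\}$. Consider a quadratic form $\Phi$ over $F$ with nondegenerate polar form and symplectic basis $e_i,e'_i$. Its Arf invariant is $\sum_i\Phi(e_i)\Phi(e_i')\in F/\wp F$. It is additive for orthogonal sums, and it does not change on passing to $M^\perp/M$ for a subspace $M$ with $\Phi|_M=0$.

For an $n\times n$ matrix $C$ of indeterminates over $\mathbb Z$, define $P(C)$ and $R(C)$ by
$$P=\operatorname{pf}(C-C^t),\qquad(-1)^\nu\det(C+C^t)=P^2+4R.$$
The following lemma is classical.

**Lemma 1.** *The polynomial $R$ has integer coefficients. Over $F$, if $P(C)\ne0$, the form $x^tCx$ has Arf invariant $R(C)/P(C)^2$.*

*Proof.* Put $D=C-C^t$. The adjugate of $D$ is skew-symmetric, so $\operatorname{tr}(\operatorname{adj}(D)C^t)=-\nu\det D$. Hence $\det(D+2C^t)\equiv(1-2\nu)P^2\pmod4$, which proves integrality.

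Adding a generic alternating matrix to $C$ replaces $P$ by $P+2T$, for an integer polynomial $T$. It therefore replaces $R$ by $R-PT-T^2$. Replacing $C$ by $g^tCg$ multiplies $P$ by $\det g$ and $R$ by $(\det g)^2$. So the class of $R/P^2$ in $F/\wp F$ depends only on the isometry class of the form.

Finally, let $C$ be block diagonal with blocks $\left(\begin{smallmatrix}a_i&1\\0&b_i\end{smallmatrix}\right)$. Then $P=1$ and $1+4R=\prod(1-4a_ib_i)$, so $R\equiv\sum a_ib_i \pmod 2$. □

Let $C_0$ be the last matrix with all $a_i=b_i=0$. For a matrix $C$ over $K$, the polynomials $P(t)=P(C_0+tC)$ and $R(t)=R(C_0+tC)$ have degrees at most $\nu$ and $2\nu$. Moreover $P(0)=1$ and $R(0)=0$. So there is a unique power series
$$y=\sum_{k\ge1}y_k(C)\,t^k\quad\text{with}\quad y^2+P(t)\,y=R(t).$$
Each $y_k$ is a homogeneous polynomial of degree $k$ in $C$. We call $y_{\nu+1},\dots,y_{2\nu}$ the *Arf coefficients*.

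**Lemma 2.** *Suppose that $C$ and $C'$ give the same polynomial $P(t)$. The forms with matrices $C_0+tC$ and $C_0+tC'$ have the same Arf invariant over $K(t)$ if and only if $C$ and $C'$ have the same Arf coefficients.*

*Proof.* The series $\eta=y+y'$ satisfies $\eta^2+P\eta=R+R'$.

Suppose the Arf invariants agree. Then $(\eta/P)^2+\eta/P=h^2+h$ for some $h\in K(t)$, so $\eta\in K(t)$. Since $\eta$ is integral over $K[t]$, it is a polynomial. Comparing degrees gives $\deg\eta\le\nu$.

Conversely, suppose that $\eta\equiv T\pmod{t^{2\nu+1}}$ with $\deg T\le\nu$. Then $T^2+PT+R+R'$ has degree at most $2\nu$ and is divisible by $t^{2\nu+1}$. Hence it vanishes, and $(R+R')/P^2\in\wp K(t)$. □

## 4. Generators

### 4.1. Main results

**Theorem 1 (Main theorem).** *For every mixed quiver setting, $\mathcal C$ is spanned over $K$ by the elements*
$$\operatorname{Pf}(\Omega;c_1,\dots,c_r)\prod_{v\in I}\varepsilon_v,$$
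*where the Clifford Pfaffian is balanced and $I$ is a set of even-dimensional vertices of type $SO$.*

Let $B\subset K[H]^G$ be the algebra generated by

- the balanced Pfaffians $\operatorname{pf}(\Omega)$;
- the coefficients $\sigma_k(p)$, where $1\le k\le N$ and $p$ is a product of elements from Theorem 1.

**Theorem 2.** *For every mixed quiver setting,*
$$K[H]^G=\{f\in K[H]\mid f^N\in B\}.$$
*In particular, $K[H]^G$ is a finite purely inseparable extension of $B$, and $B$ separates the closed orbits.*

The number $N$ is exponential in the dimensions. The next theorem shows that this growth is a property of the invariants themselves.

**Theorem 3.** *Let $G=SL(n)\times O(2n)$ act on $H=\operatorname{Hom}(K^n,K^{2n})^{\oplus n}$, so that $N=2^n$. There is a point $h_0\in H$ with the following properties.*

*a) Every homogeneous invariant that does not vanish at $h_0$ has degree divisible by $n2^n$. For $SL(n)\times SO(2n)$, the degree is divisible by $n2^{n-1}$.*

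*b) There is a covariant $p\in\mathcal C$ of degree $n$ with $\sigma_N(p)(h_0)\neq0$.*

*Consequently, any set of homogeneous $G$-invariants that generates $K[H]^G$, separates closed orbits, or defines the null cone contains an element of degree at least $n2^n$.*

In other characteristics, an invariant of degree $2n$ is already nonzero at the same point (see Section 8).

### 4.2. Invariants of several matrices

Let $H=\operatorname{End}(V)^{\oplus d}$, with $d\geq 1$ and $\dim V=n=2\nu$. Odd $n$ is covered by Theorems 1 and 2. Write $X^*$ for the adjoint of $X$ with respect to $\beta$. A *word* is a product of the generic matrices $X_i$ and their adjoints.

For a word $w$, define $\rho_k(w)\in K[H]$ and $c(w)\in K[H]\otimes A$ by
$$\det(1+t\,w^*w)=\Big(\sum_{k=0}^\nu\rho_k(w)t^k\Big)^2,\qquad c(w)=\sum_i(wb_i)\,b_i^\vee.$$
Here $(b_i)$ and $(b_i^\vee)$ are bases of $V$ that are dual with respect to $\beta$. The first sum is the Pfaffian of the alternating form $\beta(x,y)+t\beta(wx,wy)$. The element $c(w)$ is even, so it preserves the half-spinor modules $\varepsilon S$ and $(1+\varepsilon)S$.

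**Corollary 1.** *Let $w,w_1,w_2,\dots$ range over words.*

*a) $K[H]^{Sp(n)}$ is generated by the $\sigma_k(w)$ and $\rho_k(w)$.*

*b) For $G=O(n)$, the algebra $\mathcal C$ is generated by the $\sigma_k(w)$, $\rho_k(w)$ and $c(w)$. For $G=SO(n)$, it is generated by these and $\varepsilon$.*

*c) Let $B_0$ be generated by the $\sigma_k(w)$, the $\rho_k(w)$, and the coefficients $\sigma_k(c(w_1)\cdots c(w_r))$. The last are taken on $S$ if $G=O(n)$, and on both half-spinor modules if $G=SO(n)$. Then $K[H]^G=\{f\mid f^{2^\nu}\in B_0\}$, and $K[H]^G$ is the normalization of $B_0$.*

**Remark 1.** For $n\ge4$ the elements $\rho_k$ cannot be omitted from part a). In degree two, the $\sigma_k(w)$ in one matrix give only $\operatorname{tr}(X)^2$ and $\sigma_2(X)$, since $\operatorname{tr}(X^*X)=0$. On diagonal matrices $\rho_1(X)=x_1x_2+x_3x_4+\cdots$, which is not a combination of these. So the symplectic statement in [18, Corollary 2(e)] needs this addition in characteristic two.

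For $O(n)$, closed orbits can be separated in much lower degree. Choose a basis in which $q$ has the matrix $C_0$. For linear combinations $u,a$ of words, put
$$Q_{u,a}(x)=q(ux)+\beta(x,ax).$$
Let $y_k(u,a)$, for $\nu<k\le n$, be the Arf coefficients of its matrix $u^tC_0u+(C_0+C_0^t)a$. Conjugating the $X_i$ by an element of $O(n)$ replaces $q+tQ_{u,a}$ by an isometric form and preserves $P(t)$. By Lemma 2, the $y_k(u,a)$ are $O(n)$-invariants.

**Theorem 4.** *Let $n$ be even. The $O(n)$-orbit closures of two points of $H$ intersect if and only if the invariants*
$$\sigma_k(a)\quad(1\le k\le n),\qquad y_k(u,a)\quad(n/2<k\le n)$$
*agree at these points for all linear combinations $u,a$ of words of length at most $2n^2$. In particular, invariants of degree at most $4n^3$ separate the closed orbits, for every $d$.*

## 5. $SL$-invariants

### 5.1. Good filtrations

Let $\Gamma$ be a product of general and special linear groups, with Weyl modules $\Delta(\lambda)$. We call a module *good* if it has a good filtration. We use the following facts [16, II.4], [20].

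- A module $M$ is good if and only if $\operatorname{Ext}^1(\Delta(\lambda),M)=0$ for all $\lambda$. The space $\operatorname{Hom}(\Delta(\lambda),M)$ is the space of highest weight vectors of weight $\lambda$.
- If $L\subset M$ is good, then $M^\Gamma\to(M/L)^\Gamma$ is onto. In this case $M$ is good if and only if $M/L$ is.
- Exterior powers of the natural modules and of their duals are good. Tensor products of good modules are good. Restriction from $GL$ to $SL$ preserves good modules.

Call a surjection *good* if its source and kernel are good. Good surjections are surjective on invariants. A tensor product of good surjections is good, because its kernel is filtered by tensor products of good modules.

### 5.2. Products of minors and Pfaffians

We consider four kinds of spaces $E$, each with its *basic maps*, for $k\geq 1$.

- For $W\otimes W'$, the maps $Y\mapsto\Lambda^kY\in\Lambda^kW\otimes\Lambda^kW'$, given by the $k\times k$ minors.
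- For symmetric tensors, the same maps with $W'=W$.
- For $\Lambda^2W$, the maps $Y\mapsto Y^{(k)}\in\Lambda^{2k}W$.
- For $W$, the identity map.

A tensor product $\mu$ of basic maps takes values in a tensor product $L_\mu$ of exterior powers.

**Lemma 3.** *For each of these spaces, the map $\bigoplus_\mu L_\mu^*\to K[E]$, $\lambda\mapsto\lambda\circ\mu$, is a good surjection of modules over the special linear groups of $W$ and $W'$.*

*Proof.* It suffices to work with general linear groups. In the first case we let $GL(W)$ and $GL(W')$ act independently. The case $W=W'$ then follows from the tensor product theorem, and the fourth case follows by taking $W'=K$.

The source is good. The map is onto because the coordinates of $E$ occur among the basic maps. By the Ext criterion, it remains to show that the map is onto on highest weight vectors.

Use the lower unitriangular groups. Let $d_1,d_2,\dots$ be the leading principal minors or, for $\Lambda^2W$, the leading principal Pfaffians. Where all $d_i$ are nonzero, Gaussian elimination moves $Y$ to diagonal form. In the alternating case it gives block diagonal form with blocks of size two, and one zero entry if $\dim W$ is odd.

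Hence a function fixed by the unitriangular groups is a Laurent polynomial in the $d_i$. Distinct monomials in the $d_i$ have distinct weights, and the $d_i$ are distinct irreducible polynomials. So every highest weight vector in $K[E]$ is a multiple of a monomial in the $d_i$ with nonnegative exponents. Such a monomial is the image of a highest weight vector of some $L_\mu^*$. □

**Lemma 4.** *Let $n=\dim W$. There are no nonzero $SL(W)$-invariant linear forms on $\Lambda^k(W\otimes K^t)$ unless $k=mn$ for some $m$. In that case they are spanned by the maps*
$$\Lambda^k(1\otimes\varphi):\Lambda^k(W\otimes K^t)\to\Lambda^{mn}(W\otimes K^m)\simeq K,\qquad\varphi\in\operatorname{Hom}(K^t,K^m).$$

*Proof.* Put $D=(K^t)^*$. By the skew Cauchy formula [1], $\Lambda^k(W^*\otimes D)$ has a filtration with factors $\nabla_\lambda(W^*)\otimes\Delta_{\lambda'}(D)$, one for each partition $\lambda$ of $k$. Here $\nabla$ and $\Delta$ denote Schur and Weyl modules, and $\lambda'$ is the conjugate partition.

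These factors are good for $SL(W)$, and only $\lambda=(m^n)$ contributes invariants. So the invariants form the Weyl module $\Delta_{(n^m)}(D)$ of $GL(D)$, which is zero if $m>t$. This module is spanned by the translates of its highest weight vector. That vector is the displayed map for the coordinate projection $\varphi$. □

**Theorem 5.** *Let $\mathcal W$ be a finite list of spaces and $\Gamma=\prod_{W\in\mathcal W}SL(W)$. Let $E$ be a finite direct sum of spaces of the four kinds above. Then $K[E]^\Gamma$ is spanned by the polynomials $\operatorname{Pf}(\Omega;c_1,\dots,c_r)$, where $\Omega$ is a linear combination of elementary bivectors of the generic tensors and each $c_j$ is the image of a generic vector in a slot.*

Here $\operatorname{Pf}$ is defined as in Section 3.2, with commuting coefficients.

*Proof.* These polynomials are invariant. Take the tensor product of the surjections of Lemma 3 over the summands of $E$. It follows that $K[E]^\Gamma$ is spanned by functions $\lambda\circ\mu$, where $\mu$ is a tensor product of basic maps and $\lambda$ is an invariant linear form on $L_\mu$.

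The factors of $L_\mu$ belonging to a given $W$ form a direct summand $\Lambda^{k_1}W\otimes\dots\otimes\Lambda^{k_t}W$ of $\Lambda(W\otimes K^t)$. By Lemma 4, we may therefore assume that $\lambda$ has the following form: it sends each exterior power into $\Lambda U$ through a slot, multiplies the results, and takes the top coefficient.

Under these maps, both $\Lambda^kY$ and $Y^{(k)}$ become the $k$-th divided power of an elementary bivector. So $\lambda\circ\mu$ is the top coefficient of a product
$$\Omega_1^{(k_1)}\cdots\Omega_s^{(k_s)}c_1\cdots c_r.$$
This is the coefficient of $t_1^{k_1}\cdots t_s^{k_s}$ in $\operatorname{Pf}(\sum t_j\Omega_j;c_1,\dots,c_r)$. Since $K$ is infinite, it lies in the required span. □

## 6. Reduction

### 6.1. The generic Clifford algebra

Fix an orthogonal vertex and omit its index. Choose a basis $b_1,\dots,b_n$ in which $q=x_1x_2+\dots+x_{2\nu-1}x_{2\nu}$, with the extra term $x_n^2$ if $n$ is odd.

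Let $\widetilde q$ be the generic quadratic form on $V$ and $\widetilde\beta$ its polar form. Let $\widetilde A$ be the Clifford algebra of $\widetilde q$ over the polynomial ring of its coefficients. It is graded, with $V$ in degree one. Put
$$\theta=\begin{cases}\operatorname{pf}(\widetilde\beta),&n\text{ even},\\ \sum_i\operatorname{pf}(\widetilde\beta_{\hat\imath})\,b_i,&n\text{ odd},\end{cases}$$
where $\widetilde\beta_{\hat\imath}$ omits row and column $i$. This element is $SL(V)$-invariant. It is central, since for odd $n$ it lies in the radical of $\widetilde\beta$.

**Lemma 5.** *a) The algebra $\widetilde A$ has a $GL(V)$-stable filtration with associated graded algebra $K[\Lambda^2V^*\oplus V^*]$. In particular, $\widetilde A$ is good.*

*b) The quotient $\widetilde A/(\theta-1)$ is an equivariant module over the coordinate ring of $SL(V)/O(V)$. Its fibre at the base point is the algebra $A_v$ of Section 3.1.*

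*Proof.* a) The algebra $\widetilde A$ is free over the coefficient ring, with basis the ordered squarefree monomials in the $b_i$. The coefficients of $\widetilde q$ are the elements $b_i^2$ and $\widetilde\beta_{ij}=b_ib_j+b_jb_i$. So $\widetilde A$ is free over $K[\widetilde\beta_{ij}]$ with basis all monomials $b_1^{k_1}\cdots b_n^{k_n}$.

Filter $\widetilde A$ by the number of factors from $V$ over $K[\widetilde\beta_{ij}]$. In the associated graded algebra the $b_i$ commute, because the characteristic is two. This gives the stated polynomial ring, which is good by Lemma 3.

b) The differential at the identity of $g\mapsto q\circ g$ sends $\xi\in\mathfrak{gl}(V)$ to the form $\beta(x,\xi x)$.

For even $n$ this differential is onto. So $GL(V)$ maps smoothly onto the set of nondegenerate forms. The preimage of the hypersurface $\theta=1$ is $SL(V)$. Hence this hypersurface is smooth and is isomorphic to $SL(V)/O(V)$.

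For odd $n$, put $\delta=\theta^2=\widetilde q(\theta)$. This polynomial is nonzero exactly on the nondegenerate forms, and $\delta(q\circ g)=(\det g)^2\delta(q)$. So $SL(V)$ is transitive on the hypersurface $\delta=1$. The hypersurface is smooth by Euler's formula, since $\delta$ has odd degree $n$ in the coefficients.

The image of the differential consists of the forms vanishing at $z$, and has codimension one. Scalar matrices lie in its kernel, and $\mathfrak{gl}(V)=\mathfrak{sl}(V)\oplus K$. So $\mathfrak{sl}(V)$ has the same image, and the hypersurface is again $SL(V)/O(V)$. The ideal $(\theta-1)$ contains $\delta-1=(\theta-1)^2$.

At the form $q$, the element $\theta$ specializes to $1$ for even $n$ and to $z$ for odd $n$. This identifies the fibre. □

For a symplectic vertex put $\widetilde A=K[\Lambda^2V^*]$ and $\theta=\operatorname{pf}(\widetilde\beta)$. The argument for even $n$ shows that $\widetilde A/(\theta-1)=K[SL(V)/Sp(V)]$. For vertices of type $GL$ or $SL$, put $\widetilde A=K$, with no element $\theta$.

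### 6.2. Proof of Theorem 1

**Step 1.** Assume that no vertex has type $GL$ and no even-dimensional vertex has type $SO$.

Regard the members of $\mathcal W$ as unrelated spaces, and let $\Gamma=\prod_{W\in\mathcal W}SL(W)$. This group acts on $H$ and contains $G$. Let it act on $\widetilde A_v$ through the factor $SL(V_v^*)$. Let $J_v$ be the generic element of $V_v\otimes V_v^*$, and put
$$\mathcal R=K[H]\otimes\bigotimes_v\big(K[V_v\otimes V_v^*]\otimes\widetilde A_v\big).$$
Let $\overline{\mathcal R}$ be its quotient by all the elements $\det J_v-1$ and $\theta_v-1$.

Each of these elements is a central invariant of a good graded algebra and has constant term $-1$. It is therefore not a zero divisor, and the ideal it generates is isomorphic to that algebra as a module. So $\mathcal R\to\overline{\mathcal R}$ is a tensor product of good surjections, and $\mathcal R^\Gamma\to\overline{\mathcal R}^{\,\Gamma}$ is onto.

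The factor $SL(V_v)$ acts simply transitively on $\{\det J_v=1\}$. Together with Lemma 5, this shows that $\overline{\mathcal R}$ is an equivariant module over $K[\Gamma/G]$, with fibre $K[H]\otimes A$. By Frobenius reciprocity [16, I.3, I.5], [14], passing to the fibre gives $\overline{\mathcal R}^{\,\Gamma}\simeq\mathcal C$. Thus the specialization
$$J_v\mapsto1_v,\qquad\widetilde A_v\to A_v$$
maps $\mathcal R^\Gamma$ onto $\mathcal C$.

Filter $\mathcal R$ as in Lemma 5(a). Its associated graded algebra is $K[E]$, where $E$ is as in Theorem 5. The generic tensors of $E$ are the $X_\alpha$, $J_v$ and $\widetilde\beta_v$. There is also one generic vector $x_v\in V_v^*$ for each orthogonal vertex.

Let $f\in\mathcal R^\Gamma$ have filtration degree $r$. Its symbol is an invariant of degree $r$ in the $x_v$. By Theorem 5, the symbol is a combination of Pfaffians with $r$ border vectors. Each of them lifts to $\mathcal R^\Gamma$ by multiplying the border entries in order, as in Section 3.2. Subtracting these lifts lowers the filtration degree of $f$.

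By induction the lifts span $\mathcal R^\Gamma$. They specialize to Clifford Pfaffians, which proves the theorem in this case.

**Step 2.** Now allow vertices of type $GL$. After replacing them by $SL$, the covariants are spanned by Clifford Pfaffians. Each of these is a weight vector for the scalar subgroups of the $GL(V_v)$, and the weight is zero exactly in the balanced case. So the balanced ones span $\mathcal C$.

**Step 3.** Finally, let $v$ be an even-dimensional vertex of type $SO$, and let $\tau\in O(V_v)\setminus SO(V_v)$. For $p\in\mathcal C$, the elements
$$p'=p\varepsilon_v+\tau(p)(1+\varepsilon_v),\qquad p''=p(1+\varepsilon_v)+\tau(p)\varepsilon_v$$
are covariants for the group with $O(V_v)$ in place of $SO(V_v)$. We have $p=p'\varepsilon_v+p''(1+\varepsilon_v)$. Induction on the number of such vertices completes the proof. □

### 6.3. Proof of Theorem 2

Let $f\in K[H]^G$. By Theorem 1, $f\cdot1=\sum_j\lambda_jp_j$, with $\lambda_j\in K$ and $p_j$ in the spanning set. Then
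$$f^N=\sigma_N\Big(\sum_j\lambda_jp_j\Big),$$
and this belongs to $B$ by (1).

Conversely, if $f^N$ is invariant, then $(g\cdot f-f)^N=0$ for every $g\in G$. So $f$ is invariant.

The remaining assertions follow because $K[H]^G$ is finitely generated and separates the closed orbits [15]. □

## 7. Proof of Corollary 1

Identify $V^*$ with $V$ by $\beta$, so that $U=V\otimes K^m$. An admissible bivector then corresponds to an operator
$$1\otimes b+Z+Z^*,\qquad Z=\sum_iX_i\otimes T_i,\qquad Z^*=\sum_iX_i^*\otimes T_i^t,$$
where $b,T_i$ are $m\times m$ matrices over $K$ and $b$ is symmetric. Every operator of this form gives covariants by the construction of Section 3.2.

We must show that $\operatorname{Pf}(\Omega;c_1,\dots,c_r)$ lies in the graded algebra generated by the listed elements. This is a closed condition on $b$, and the matrices $gg^t$ with $g$ invertible are dense among symmetric matrices. After a change of basis in $K^m$, we may assume $b=1$. Put $s=Z+Z^*$ and work with formal power series on $H$.

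**The case $r=0$.** We have $\operatorname{pf}(\Omega)^2=\det(1+s)$. Write $s=\sum_at_aY_a$, where the $Y_a$ are the operators $X_i\otimes E_{jk}$ and $X_i^*\otimes E_{kj}$, and the $E_{jk}$ are matrix units. Taking adjoints is an involution on the letters $a$. It has no fixed points and preserves $t_a$.

Apply (1). A cyclic word $u$ and its adjoint give equal factors. Each factor is either $1$ or $\sum_kt_u^k\sigma_k(w)$ for a word $w$.

Suppose that $u$ equals its adjoint as a cyclic word. The corresponding reflection of the cycle fixes no letter. So after a rotation $u=u_1^*u_1$, and $Y_u$ is either $0$ or $w^*w\otimes E_{jj}$ for a word $w$. The factor is then either $1$ or $\big(\sum_kt_u^k\rho_k(w)\big)^2$.

Square roots are unique in characteristic two. Hence every homogeneous component of $\operatorname{pf}(\Omega)$ is a polynomial in the $\sigma_k(w)$ and $\rho_k(w)$. By Theorem 1 this proves a).

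**The case $r>0$.** Here $r$ is even. For vectors $u_1,\dots,u_r\in U$, the bordered Pfaffian equals
$$\operatorname{pf}(\Omega)\cdot\operatorname{pf}\big(\Omega^{-1}(u_i,u_j)\big)_{i,j}.$$
This identity is multilinear in the $u_i$, and $\Omega^{-1}$ corresponds to $\sum_k s^k$. So $\operatorname{Pf}(\Omega;c_1,\dots,c_r)$ is $\operatorname{pf}(\Omega)$ times a series of linear combinations of *chord products*.

A chord product is obtained by splitting the positions $1,\dots,r$ into pairs, placing a tensor $\sum_iwb_i\otimes b_i^\vee$ in each pair, and multiplying the $r$ entries in $A$.

Use the relation $xy=yx+\beta(x,y)$ to interchange two adjacent positions. If they belong to different pairs, the correction term joins the two words into one. If they belong to the same pair, it replaces that pair by a trace. In both cases the correction has $r-2$ positions.

By induction, every chord product is a polynomial in the $c(w)$ and $\operatorname{tr}(w)$. With Theorem 1 this proves b).

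**Part c).** The description by $2^\nu$-th powers follows from b) and (1), as in Section 6.3. It remains to compare the fields of fractions.

Let $X_1$ be diagonal in a hyperbolic basis $e_i,e_i'$, with eigenvalues $\lambda_i,\lambda_i'$. Then $c(X_1)=\sum_i(\lambda_ie_ie_i'+\lambda_i'e_i'e_i)$. Its eigenvalues on $S$ are the $2^\nu$ sums that choose one of $\lambda_i,\lambda_i'$ for each $i$. These are generically distinct. By Vandermonde's determinant, $\tau=\operatorname{tr}(c(X_1)^k)$ is a nonzero element of $B_0$ for some $k$.

For every invariant $f$, part b) gives $f\tau=\operatorname{tr}(f\,c(X_1)^k)\in B_0$. So the normal domain $K[H]^G$ is integral over $B_0$ and has the same field of fractions. □

## 8. Proof of Theorem 3

Let $e_i,e_i'$ be a hyperbolic basis of $K^{2n}$. Let $x=(x_1,\dots,x_n)$ be the coordinates on $K^n$, with respect to a basis $u_1,\dots,u_n$. For two $n$-tuples $\ell,\ell'$ of linear forms, define $h(\ell,\ell')=(X_1,\dots,X_n)\in H$ by
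$$X_iu=\ell_i(u)e_i+\ell'_i(u)e_i'.$$
Put $h_0=h(x,x)$.

**a)** Let $f$ be a homogeneous invariant with $f(h_0)\ne0$. Its degree is $mn$ for some integer $m$, and $f(h\circ g)=(\det g)^mf(h)$ for $g\in GL(n)$.

Choose $\gamma_1,\dots,\gamma_n\in K$ linearly independent over $\mathbb F_2$. Put $\xi=\sum_i\gamma_ix_i$ and
$$\varphi(t)=f\big(h(x,\,x+t\xi)\big),$$
where $x+t\xi$ is the tuple $(x_i+t\xi)_i$.

Fix $I\subset\{1,\dots,n\}$ and let $\gamma=\sum_{i\in I}\gamma_i$. Define a linear map $g$ by $x_i\circ g=x_i+t\xi$ for $i\in I$, and $x_i\circ g=x_i$ otherwise. Then
$$\det g=1+t\gamma,\qquad\xi\circ g=(1+t\gamma)\xi.$$
The isometry that interchanges $e_i$ and $e_i'$ for $i\in I$ takes $h(x,x+t\xi)$ to
$$h(x\circ g,\;x\circ g+t\xi)=h\Big(x,\;x+\frac t{1+t\gamma}\,\xi\Big)\circ g.$$
Therefore
$$\varphi(t)=(1+t\gamma)^m\,\varphi\Big(\frac t{1+t\gamma}\Big).$$
Equivalently, the rational function $\psi(s)=s^m\varphi(1/s)$ satisfies $\psi(s+\gamma)=\psi(s)$.

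The elements $\gamma$ form an additive group of order $2^n$. So $\psi$ is a rational function of $\prod_\gamma(s+\gamma)$, and its pole order at infinity is divisible by $2^n$. This order equals $m$, because $\varphi(0)\ne0$. Hence $2^n$ divides $m$.

For $SO(2n)$ we use only the subsets $I$ of even size. They give a group of order $2^{n-1}$.

**b)** Put
$$p=\sum_{\pi\in\mathcal S_n}(X_1u_{\pi(1)})\cdots(X_nu_{\pi(n)})\in K[H]\otimes A.$$
This is a covariant of degree $n$. We have $p(h_0)=r_1\cdots r_n$, where $r_i=e_i+e_i'$. Since $r_i^2=1$, the element $p(h_0)$ is invertible. So $\sigma_N(p)(h_0)\ne0$.

In particular, $h_0$ is outside the null cone. The last assertion of the theorem now follows from a). □

**Remark 2.** The quadratic forms $q\circ X_i$ at $h_0$ are $x_1^2,\dots,x_n^2$. So a homogeneous $SL(n)$-invariant of $n$ quadratic forms that is nonzero at this tuple has degree divisible by $n2^{n-1}$, which is the degree of the resultant. Outside characteristic two, the mixed discriminant, of degree $n$, is nonzero there.

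**Remark 3.** The top coefficients $\sigma_N$ cannot be removed from the definition of $B$. The reflections in the $r_i$ fix $h_0$ and act on $A$ by conjugation. Hence the value at $h_0$ of any covariant commutes with the local algebra $K[r_1,\dots,r_n]$.

This is the group algebra of a 2-group of order $N$, so its faithful module $S$ is free of rank one. The value of the covariant therefore lies in this algebra and has a single eigenvalue. So its coefficients $\sigma_k$ vanish for $0<k<N$. The Pfaffians $\operatorname{pf}(\Omega)$ do not separate $h_0$ from $0$ either: they are $Sp(2n)$-invariant, and the $r_i$ span an isotropic subspace.

## 9. Proof of Theorem 4

Let $\mathcal F$ be the free algebra with involution on $d$ letters. A *quadratic module* is an $\mathcal F$-module $W$ with a quadratic form $q$ whose polar form $\beta$ is nondegenerate, such that $a^*$ acts as the adjoint of $a$. The $O(n)$-orbits in $H$ are the isomorphism classes of $n$-dimensional quadratic modules.

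A submodule $M$ is *singular* if $q|_M=0$. In this case $M^\perp/M$ is again a quadratic module. For $u,a\in\mathcal F$, the form $Q_{u,a}$ on $W$ is defined as in Section 4.2. The form $q+tQ_{u,a}$ over $K(t)$ has nondegenerate polar form.

**Lemma 6.** *Suppose that $q+tQ_{u,a}$ has zero Arf invariant over $K(t)$ for all $u,a\in\mathcal F$. Then $W$ has a singular submodule $M$ with $M=M^\perp$.*

*Proof.* Let $M$ be a maximal singular submodule. All the forms $q+tQ_{u,a}$ vanish on $M$, and for each of them the orthogonal space of $M\otimes K(t)$ is $M^\perp\otimes K(t)$. So $M^\perp/M$ satisfies the hypothesis. We may therefore assume that $W$ has no nonzero singular submodule, and we must show that $W=0$.

The forms $Q_{u,a}$ make up a vector space $\mathcal Q$, because
$$q(ux)+q(u'x)=q((u+u')x)+\beta(x,u^*u'x).$$
This space is stable under composition with elements of $\mathcal F$. Hence
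$$L=\{x\in W\mid\beta(x,\cdot)^2\in\mathcal Q\}$$
is a submodule.

For nonzero $x\in L$, extend $x$ to a symplectic basis. The Arf invariant of $q+t\beta(x,\cdot)^2$ is then seen to be $t\,q(x)$. It lies in $\wp K(t)$ only if $q(x)=0$. Thus $L$ is singular, and $L=0$.

If $u^*u$ acts as zero, then $q\circ u$ has zero polar form. It is therefore the square of a linear form. Since $L=0$, we obtain the implication
$$u^*u=0\text{ on }W\quad\Longrightarrow\quad q\circ u=0.\tag{2}$$

Let $\overline{\mathcal F}$ be the image of $\mathcal F$ in $\operatorname{End}(W)$. Let $I$ be an ideal of $\overline{\mathcal F}$ with $I^*I=0$. By (2), $Ix$ is a singular submodule for every $x\in W$, so $I=0$. Apply this first to the last nonzero power of the radical, and then to the simple factors. It follows that $\overline{\mathcal F}$ is semisimple and that each simple factor is stable under the involution.

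Suppose $W\ne0$. Take a simple factor $\operatorname{End}(D)$ and its isotypic component $D\otimes D'$. The involution on $\operatorname{End}(D)$ is adjoint to a nondegenerate symmetric form $b$. On $D\otimes D'$ we have $\beta=b\otimes b'$, with $b'$ nondegenerate.

The vectors $x$ with $b(x,x)=0$ form a subspace $D_0\subset D$ of codimension at most one. Apply (2) to rank one operators with image in $D_0$. This gives $q(x\otimes x')=0$ for all $x\in D_0$ and $x'\in D'$.

If $D_0=D$, then every $D\otimes x'$ is singular, a contradiction.

Otherwise choose $x_0$ with $b(x_0,x_0)=1$. Since $\beta$ is alternating, so is $b'$, and hence $\dim D'\ge2$. So there is $x'\ne0$ with $q(x_0\otimes x')=0$. On $D\otimes x'$ the form $\beta$ vanishes, so $q$ is additive there. It also vanishes on $D_0\otimes x'$ and on $Kx_0\otimes x'$. Thus $D\otimes x'$ is singular, again a contradiction. □

*Proof of Theorem 4.* Invariants are constant on orbit closures, which gives one direction. For the other, let $V,V'$ be the quadratic modules of two points at which the listed invariants agree.

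The image of $\mathcal F$ in $\operatorname{End}(V)\times\operatorname{End}(V')$ has dimension at most $2n^2$. It is therefore spanned by words of length at most $2n^2$, and the invariants agree for all $u,a\in\mathcal F$.

By the Brauer–Nesbitt theorem, $V$ and $V'$ have the same composition factors. The polynomials $P(t)$ of the pencils also agree, since
$$P(t)^2=\det\big(1+t(u^*u+a+a^*)\big).$$
By Lemma 2 and additivity of the Arf invariant, $V\perp V'$ satisfies the hypothesis of Lemma 6. Let $M=M^\perp$ be a singular submodule of $V\perp V'$.

Put $M_1=M\cap V$ and $M_2=M\cap V'$. These submodules are singular. The projections of $M$ to $V$ and $V'$ are $M_1^\perp$ and $M_2^\perp$. So $M$ induces an isomorphism of quadratic modules
$$M_1^\perp/M_1\simeq M_2^\perp/M_2.$$
Denote this module by $V_0$.

For a module $D$, let $\mathbb H(D)=D\oplus D^*$ be the hyperbolic quadratic module, and let $D^{ss}$ be the semisimplification of $D$. A one-parameter subgroup of $O(V)$ adapted to the flag $M_1\subset M_1^\perp$ degenerates $V$ to $\mathbb H(M_1)\perp V_0$. The subgroup $GL(M_1)$ degenerates it further to $\mathbb H(M_1^{ss})\perp V_0$. In the same way, $V'$ degenerates to $\mathbb H(M_2^{ss})\perp V_0$.

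The modules $\mathbb H(M_1^{ss})$ and $\mathbb H(M_2^{ss})$ have the same composition factors. Since $\mathbb H(D)\simeq\mathbb H(D^*)$ for every $D$, they are isomorphic as quadratic modules. So the two orbit closures intersect.

Finally, the matrix of $Q_{u,a}$ has degree at most $4n^2$ in the $X_i$. Hence all the listed invariants have degree at most $4n^3$. □
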